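\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Spec}{\mathrm{Spec}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}

\title[Cantor macro-cubes of arbitrary weight]{Characterizing Cantor macro-cubes\\ and bi-cubes of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every infinite cardinal $\kappa$ we characterize the spaces that are coarsely equivalent to the Cantor macro-cube $2^{(\kappa)}=\bigoplus_\kappa\IZ_2$, or bi-uniformly equivalent to $2^\w\times2^{(\kappa)}$. The case $\kappa=\w$ is due to Banakh and Zarichnyi. We prove that a group of any cardinality coarsely embeds into a Cantor macro-cube if and only if it is coarsely equivalent to a torsion abelian group, if and only if it is generated by pairwise permutable finite subgroups. Infinite groups of this kind are classified by the uncountable cardinalities of their $p$-subgroups. We also classify all abelian groups up to coarse equivalence. In contrast, the locally finite groups of any uncountable cardinality $\kappa$ fall into $2^\kappa$ coarse equivalence classes.
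\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the coarse classification of locally finite groups of arbitrary cardinality. Banakh and Zarichnyi \cite{BZ} proved that the countably infinite ones are all coarsely equivalent. They deduced this from a characterization of the metric spaces coarsely equivalent to $\bigoplus_\w\IZ_2$. We remove the countability assumption from that characterization and determine what becomes of its consequences for groups. The model space is the {\em Cantor macro-cube}
$$2^{(\kappa)}=\bigoplus_{i<\kappa}\IZ_2,$$
where $\kappa$ is an infinite cardinal.

We work in the category of coarse spaces \cite{Roe}. A {\em coarse space} is a non-empty set $X$ with a family of reflexive relations, called {\em entourages}, which covers $X\times X$ and is closed under inverses, compositions $EF$ and reflexive subsets. We put $E(x)=\{y:(x,y)\in E\}$. A {\em base} is a cofinal family of entourages, and the {\em weight} of $X$ is the least cardinality of a base. A map $f:X\to Y$ is
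\begin{itemize}
\item {\em macro-uniform} if $f\times f$ sends each entourage into an entourage;
\item a {\em coarse embedding} if, in addition, preimages of entourages under $f\times f$ are entourages;
\item a {\em coarse equivalence} if it is a coarse embedding and $f(X)$ is {\em large}, that is, meets all the balls $E(y)$ of some entourage $E$;
\item an {\em asymorphism} if it is a bijective coarse equivalence.
\end{itemize}
A coarse equivalence $f$ has a {\em coarse inverse}: a macro-uniform map $f':Y\to X$ such that the graphs of $f'\circ f$ and $f\circ f'$ lie in entourages. It also preserves the weight. A group $G$ carries the coarse structure with the base $\{(x,y):x^{-1}y\in F\}$, where $F\ni1$ is finite. If $G$ is infinite, its weight is $|G|$. If $G$ is countable, this is the coarse structure of any proper left-invariant metric.

A coarse space is {\em cellular}, or has asymptotic dimension zero, if it has a base of equivalence relations. It has {\em bounded geometry} if there is an entourage $E_0$ such that, for each entourage $E$, the balls $E(x)$ can be covered by a bounded number of $E_0$-balls. For equivalence relations $E\subset F$ let $[F:E]_x$ be the number of $E$-classes in $F(x)$, and let
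$$\theta_E^F=\min_{x\in X}[F:E]_x,\qquad \Theta_E^F=\sup_{x\in X}[F:E]_x .$$
In this language Theorem~5 of \cite{BZ} says that a metric space is coarsely equivalent to $2^{(\w)}$ if and only if it has a base $E_0\subset E_1\subset\cdots$ of equivalence relations satisfying condition (B1) below.

Banakh and Repov\v s \cite{BR} extended this theorem to ultrametric spaces without bounded geometry. Banakh, Protasov, Repov\v s and Slobodianiuk \cite{BPRS} extended it to cellular spaces with a linearly ordered base. An uncountable group has no such base. (For uncountable $\kappa$, the space $2^{<\kappa}$ of \cite{BPRS} has the same points as $2^{(\kappa)}$ but more entourages.) Uncountable groups were compared in \cite{PT} and \cite{PS} for coarse structures in which all countable sets are bounded. For the usual coarse structure, the classification results known to us \cite{Pro}, \cite{BZ}, \cite{BHZ} concern countable groups; see the survey \cite{Surv}.

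Our substitute for a linearly ordered base is the following. A base $\B$ is {\em permutable} if it consists of pairwise commuting equivalence relations and is closed under composition. A permutable base is {\em balanced} if it contains a sequence $E_0\subset E_1\subset\cdots$ such that
\begin{itemize}
\item[(B1)] $\Theta_{E_0}^{E_n}$ is finite for all $n$, and $\lim\limits_{n\to\infty}\theta_{E_0}^{E_n}=\infty$;
\item[(B2)] for every $D\in\B$ there is $m(D)\in\IN$ such that, for all sufficiently large $n$, each $DE_n$-class is the union of exactly $m(D)$ classes of $E_n$, and these $m(D)$ classes contain equally many $E_0$-classes.
\end{itemize}

\begin{theorem}[Macro-Uniform Characterization]\label{t:macro}
Let $X$ be a coarse space and $\kappa$ an infinite cardinal.
\begin{enumerate}
\item $X$ is coarsely equivalent to an infinite torsion abelian group if and only if it has a balanced base.
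\item $X$ is coarsely equivalent to $2^{(\kappa)}$ if and only if it has weight $\kappa$ and a balanced base for which all the numbers $m(D)$ are powers of $2$.
\end{enumerate}
\end{theorem}

If $\B=\{E_n:n\in\w\}$, then (B2) holds with $m(D)=1$, and we recover \cite[Theorem~5]{BZ}.

For the bi-uniform version, suppose that the coarse space $X$ also carries a metric $d$ such that $\{(x,y):d(x,y)\le\e\}$ is an entourage for some $\e>0$. The metric need not generate the coarse structure. A {\em bi-uniform equivalence} is an asymorphism that is also a uniform homeomorphism. Let $C_\delta$ be the equivalence relation generated by $\{(x,y):d(x,y)\le\delta\}$. The {\em Cantor bi-cube} $2^\w\times2^{(\kappa)}$ is the product of the bounded compact space $2^\w$ and the uniformly discrete space $2^{(\kappa)}$. The next theorem extends \cite[Theorem~6]{BZ}.

\begin{theorem}[Bi-Uniform Characterization]\label{t:bi}
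Such a space $X$ is bi-uniformly equivalent to $2^\w\times2^{(\kappa)}$ if and only if
\begin{enumerate}
\item $X$ satisfies the condition of Theorem~\ref{t:macro}(2);
\item $d$ is complete, and the diameters of the $C_\delta$-classes tend to zero uniformly as $\delta\to0$;
\item for each entourage $E$ and each $\delta>0$, the balls $E(x)$ meet a bounded number of $C_\delta$-classes;
\item $\lim\limits_{\delta\to+0}\theta_{C_\delta}^{C_\e}=\infty$ for every $\e>0$.
\end{enumerate}
\end{theorem}

We call a coarse space {\em isometrically homogeneous} if some group $\Gamma$ acts on it transitively and the $\Gamma$-invariant entourages form a base. For these spaces the balance conditions can be dropped. Moreover, the mere existence of a coarse embedding into a macro-cube forces a product structure.

\begin{theorem}[Homogeneous Subspaces of Macro-Cubes]\label{t:hom}
For an isometrically homogeneous coarse space $X$, with $\Gamma$ as above, the following conditions are equivalent:
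\begin{enumerate}
\item $X$ coarsely embeds into a Cantor macro-cube;
\item $X$ has bounded geometry and a permutable base;
\item $X$ has bounded geometry and a permutable base of $\Gamma$-invariant relations;
\item $X$ is coarsely equivalent to a torsion abelian group.
\end{enumerate}
\end{theorem}

For groups the criterion becomes purely algebraic. Subgroups $K,L$ are {\em permutable} if $KL=LK$. For a prime $p$ put
$$s_p(G)=\w+\sup\{|P|:P\mbox{ is a $p$-subgroup of }G\}.$$

\begin{theorem}[Coarse Classification of Products of Finite Groups]\label{t:groups}
For a group $G$ the following conditions are equivalent:
\begin{enumerate}
\item $G$ coarsely embeds into a Cantor macro-cube;
\item $G$ is coarsely equivalent to a torsion abelian group;
\item $G$ is asymorphic to a direct sum of finite cyclic groups;
\item $G$ is generated by a family of pairwise permutable finite subgroups.
\end{enumerate}
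Two infinite groups $G,H$ satisfying these conditions are coarsely equivalent if and only if $s_p(G)=s_p(H)$ for all primes $p$.
\end{theorem}

\begin{corollary}\label{c:cube}
A group $G$ is coarsely equivalent to $2^{(\kappa)}$ if and only if $|G|=\kappa$, $G$ is generated by pairwise permutable finite subgroups, and for every odd prime $p$ all $p$-subgroups of $G$ are countable.
\end{corollary}

A countable locally finite group is the union of a chain of finite subgroups, so for $\kappa=\w$ this is \cite[Corollary~8]{BZ}. On the other hand, $\bigoplus_{\w_1}\IZ_2$ and $\bigoplus_{\w_1}\IZ_3$ are not coarsely equivalent, although each coarsely embeds into the other. This cannot happen for the homogeneous spaces classified in \cite{BR} and \cite{BPRS}.

Banakh, Higes and Zarichnyi \cite[Theorem~1]{BHZ} proved that two countable abelian groups are coarsely equivalent exactly when they have the same torsion-free rank and both or neither are finitely generated. Here too countability can be removed. For an abelian group $A$ with torsion-free rank $r(A)$ and $p$-primary component $T_p(A)$, put
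$$t_p(A)=\max\{\w,\ r(A),\ |T_p(A)|\}.$$

\begin{theorem}[Coarse Classification of Abelian Groups]\label{t:ab}
Abelian groups $A,B$ are coarsely equivalent if and only if $r(A)=r(B)$, both or neither are finitely generated, and $t_p(A)=t_p(B)$ for all primes $p$.
\end{theorem}

Finally, permutability cannot be omitted. Without it, the number of coarse types is as large as the number of isomorphism types.

\begin{theorem}[The Number of Coarse Types]\label{t:many}
For every uncountable cardinal $\kappa$ there are $2^\kappa$ locally finite groups of cardinality $\kappa$ such that no two are coarsely equivalent and none is coarsely equivalent to an abelian group. They can be chosen nilpotent of class $2$ and of exponent $4$.
\end{theorem}

All results are proved in ZFC. The sources of the ideas we borrow are indicated where they are used.

\section{Commuting equivalence relations}\label{s:comm}

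From now on $o$ is a fixed point of $X$ and $\Delta$ is the diagonal. If equivalence relations $E,F$ commute, then $EF$ is the equivalence relation they generate, and
\begin{equation}\label{e:index}
[EF:E]_x=[F:E\cap F]_x .
\end{equation}
We shall also use the modular law: for equivalence relations $E,F,H$ with $E\subset H$,
\begin{equation}\label{e:mod}
EF\cap H=E(F\cap H).
\end{equation}

\begin{lemma}\label{l:pull}
Let $f:X\to Y$ be a coarse equivalence and $\B$ a permutable base of $Y$. For some $B_0\in\B$ the relations $B^f=(f\times f)^{-1}(B)$, where $B_0\subset B\in\B$, form a permutable base of $X$. The map $B\mapsto B^f$ preserves compositions and indices.
\end{lemma}

\begin{proof}
Take $B_0$ such that $f(X)$ meets every $B_0$-class. Then $f$ induces a bijection between the $B_0^f$-classes and the $B_0$-classes, which identifies $B^f$ with $B$.
\end{proof}

\subsection{Regular families and closed sets}
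Let $(D_i)_{i<\tau}$ be a transfinite sequence of pairwise commuting equivalence relations on $X$. For $S\subset\tau$ let $D_S$ be the equivalence relation generated by the $D_i$, $i\in S$. It is the union of their finite products, with $D_\emptyset=\Delta$, and $D_SD_T=D_{S\cup T}$. Put $R_i=D_{[0,i)}$.

The family is {\em regular} if $R_\tau=X\times X$ and for each $i<\tau$ we are given a finite set $s(i)\subset[0,i)$ with
$$D_i\cap R_i\subset D_{s(i)}.$$
A set $S\subset\tau$ is {\em closed} if $s(i)\subset S$ for all $i\in S$. This device comes from Hill's work on abelian groups \cite{Hill}. Initial segments are closed, as are unions and intersections of closed sets. By transfinite induction, the least closed set containing $i$,
$$\cl(i)=\{i\}\cup\bigcup_{j\in s(i)}\cl(j),$$
is a finite subset of $[0,i]$. So each closed set is a directed union of finite closed sets. Let $U_i$ be the largest closed set not containing $i$. It contains $[0,i)$.

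\begin{lemma}\label{l:closed}
For a regular family, $D_S\cap D_T=D_{S\cap T}$ whenever $S,T$ are closed.
\end{lemma}

\begin{proof}
It suffices to treat finite sets, and we use induction on $|S|+|T|$. Let $j=\max(S\cup T)$, say $j\in S$. The set $S'=S\setminus\{j\}$ is closed and contains $s(j)$. If $j\notin T$, then $D_T\subset R_j$, while $D_S\cap R_j=D_{S'}(D_j\cap R_j)=D_{S'}$ by \eqref{e:mod}. Hence $D_S\cap D_T=D_{S'}\cap D_T$. If $j\in T$, then $D_S\cap D_T=D_j(D_{S'}\cap D_T)$ by \eqref{e:mod}. In both cases the inductive hypothesis finishes the proof.
\end{proof}

\subsection{Coordinates}
The next lemma is a transfinite relative of the description of finite distributive block structures by Speed and Bailey \cite{SB}.

\begin{lemma}\label{l:coord}
Let $(D_i)_{i<\tau}$ be a regular family and $\sigma\le\tau$. Suppose that $m_i=\sup_x[R_{i+1}:R_i]_x$ is finite for $\sigma\le i<\tau$. Then there is a map $\varphi:X\to\bigoplus_{\sigma\le i<\tau}\IZ_{m_i}$ such that for every closed set $S\supset[0,\sigma)$
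$$(x,y)\in D_S\iff\supp\big(\varphi(x)-\varphi(y)\big)\subset S.$$
If $[R_{i+1}:R_i]_x=m_i$ for all $x$ and all $i\ge\sigma$, then $\varphi$ is surjective.
\end{lemma}

\begin{proof}
For $i\ge\sigma$ put $P_i=D_{U_i}$. Then $P_i\cap R_{i+1}=R_i$ by Lemma~\ref{l:closed}, and $P_iD_i=P_iR_{i+1}$. By \eqref{e:index},
$$[P_iD_i:P_i]_x=[R_{i+1}:R_i]_x\le m_i.$$
In each $P_iD_i$-class label the $P_i$-classes by distinct elements of $\IZ_{m_i}$, giving $P_i(o)$ the label $0$. Let $\varphi_i(x)$ be the label of $P_i(x)$. Then
\begin{equation}\label{e:digit}
(x,y)\in R_{i+1}\mbox{ \ and \ }\varphi_i(x)=\varphi_i(y)\quad\mbox{imply}\quad(x,y)\in R_i .
\end{equation}
If $S$ is closed and $i\notin S$, then $D_S\subset P_i$, so $\varphi_i$ is constant on $D_S$-classes. Consequently $\varphi(x)=(\varphi_i(x))_i$ has finite support, and the implication from left to right holds.

Conversely, let $\supp(\varphi(x)-\varphi(y))\subset S$. Take the least $j$ such that $(x,y')\in R_j$ for some $y'\in D_S(y)$. We must show that $j=0$. Otherwise $j=i+1$, since the chain $(R_j)$ is continuous. If $i\in S$, the equality $R_{i+1}=R_iD_i$ gives $y''\in D_S(y)$ with $(x,y'')\in R_i$. If $i\notin S$, then $i\ge\sigma$ and $\varphi_i(x)=\varphi_i(y)=\varphi_i(y')$, so $(x,y')\in R_i$ by \eqref{e:digit}. Both cases contradict the choice of $j$.

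Suppose finally that all the indices equal $m_i$. Then $\varphi_i$ takes every value on every $D_i$-class, whereas $\varphi_j$ is constant on $D_i$-classes for $j>i$. Given a vector $a$, choose a finite closed set $S\supset\supp(a)$. Start at $o$ and, for $i\in S\setminus[0,\sigma)$ in decreasing order, move inside the current $D_i$-class to make $\varphi_i$ equal to $a_i$. The final point $x$ lies in $D_S(o)$, and so $\varphi(x)=a$.
\end{proof}

\section{The Key Lemma}

The first $\w$ coordinates need another treatment, because (B1) allows the classes of $E_n$ to have very different sizes. We must map all the classes of $\bigcup_nE_n$ to $2^{(\w)}$ at once, compatibly with the entourages that join them. The method of proportional subdivision with summable errors is that of \cite[Lemma~6.1]{BZ}, which deals with a single class.

\begin{lemma}\label{l:key}
Let $(E_n)_{n\ge1}$ and $(Q_n)_{n\ge1}$ be increasing sequences of equivalence relations on a set $X$, and let $R=\bigcup_nE_n$. Assume that
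\begin{enumerate}
\item $\bigcup_nQ_n=X\times X$, $Q_n\cap R=E_n$, and each $Q_n$ commutes with each $E_k$;
\item the function $w_n(x)=|E_n(x)|$ has a finite upper bound and is constant on $Q_n$-classes, and $\min w_n\to\infty$.
\end{enumerate}
Then there is a map $\pi:X\to2^{(\w)}$ such that
\begin{itemize}
\item[(a)] $\pi\times\pi$ sends each $Q_n$ into an entourage;
\item[(b)] for each entourage $F$ of $2^{(\w)}$ there is $n$ with $R\cap(\pi\times\pi)^{-1}(F)\subset E_n$;
\item[(c)] for some entourage $F$, each set $\pi(R(x))$ meets all $F$-balls.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\e_n=2^{-n}/20$. After passing to a subsequence of the pairs $(E_n,Q_n)$, we can find powers of two $1=b_1<b_2<\cdots$ with
$$b_n\le\e_n\min w_n\quad\mbox{and}\quad\max w_n\le\e_nb_{n+1}.$$
Identify $2^{(\w)}$ with $\w$ by binary expansions, and call the intervals $[jb_n,(j+1)b_n)$ {\em $n$-blocks}. The partitions into $n$-blocks form a base of $2^{(\w)}$. We shall construct sets $J_n(x)\subset\w$, depending only on $n$ and $Q_n(x)$, such that
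\begin{itemize}
\item[(J1)] $J_n(x)$ is a non-empty union of $n$-blocks and lies in one $(n+1)$-block;
\item[(J2)] $J_{n+1}(x)$ is the disjoint union of the sets $J_n(y)$, where $y$ runs over representatives of the $E_n$-classes in $E_{n+1}(x)$;
\item[(J3)] $0\in J_n(o)$.
\end{itemize}

First fix $N$. By downward induction we define these sets for $n\le N$ and $x\in Q_N(o)$, so that the densities $\rho_n=|J_n|/w_n$ satisfy
\begin{equation}\label{e:density}
|\rho_n-1|\le9\sum_{k=n}^N\e_k<\frac12 .
\end{equation}
Start with $J_N(o)=\big[0,b_N\lfloor w_N(o)/b_N\rfloor\big)$.

Suppose that $J_{n+1}$ is defined, and consider one $Q_nE_{n+1}$-class in $Q_N(o)$. On it $w_{n+1}$, $J_{n+1}$ and $\rho_{n+1}$ have constant values $w$, $J$ and $\rho$. It consists of finitely many $Q_n$-classes $c_1,\dots,c_t$, and each $E_{n+1}$-class inside it meets each $c_j$ in exactly one $E_n$-class. So the values $v_j$ of $w_n$ on $c_j$ add up to $w$.

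Let $r$ be the number of $(n+1)$-blocks in $J$, and put $W=w/r=b_{n+1}/\rho$. Then $v_j\le\e_nb_{n+1}\le2\e_nW$. Cut the list $c_1,\dots,c_t$ into $r$ groups, making the $k$-th cut where the partial sums of the $v_j$ first reach $kW$. The sum of the $v_j$ in each group has the form $W(1+\eta)$ with $|\eta|\le2\e_n$.

Give the $k$-th block of $J$ to the $k$-th group. Divide this block into consecutive intervals with lengths proportional to the $v_j$ of the group, and round the division points down to multiples of $b_n$. The resulting intervals are the values of $J_n$ on the classes $c_j$. Rounding changes each length by less than $b_n\le\e_nv_j$. So on $c_j$ we have
$$|\rho_n-\rho|\le\Big|\frac{\rho}{1+\eta}-\rho\Big|+\e_n\le\frac{4\e_n}{1-2\e_n}+\e_n\le9\e_n .$$
This gives \eqref{e:density}, and in particular the intervals are non-empty. Thus (J1) and (J2) hold. To obtain (J3), list $Q_n(o)$ first whenever it occurs among the $c_j$.

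Now let $N$ vary. Given $n$ and $x$, choose $M\ge n$ with $x\in Q_M(o)$. For each $N\ge M$ the construction gives $J_n(x)\subset J_M(o)\subset[0,b_{M+1})$, which leaves finitely many possibilities for $J_n(x)$. We can therefore pass to the limit along a free ultrafilter in $N$. Each instance of (J1)--(J3) involves finitely many sets and so holds in the limit.

Put $\pi(x)=\min J_1(x)$. By (J2), $\pi(x)\in J_n(x)$ for all $n$, and (a) follows from (J1). Iterating (J2), we see that distinct $E_n$-classes in one $R$-class have disjoint sets $J_n$. These sets are unions of $n$-blocks, which gives (b). Finally, take $x\in X$ and $u\in\w$. For large $N$ we have $u\in[0,b_N)\subset J_N(o)=J_N(x)$. Hence $u\in J_1(y)$ for some $y\in E_N(x)$, and then $u$ and $\pi(y)$ lie in one $2$-block. This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{t:macro} (Macro-Uniform Characterization)}

Let $X$ be coarsely equivalent to an infinite torsion abelian group. Apply Lemma~\ref{l:pull} to the partitions of this group into cosets of finite subgroups, and choose a strictly increasing sequence $B_0\subset B_1\subset\cdots$ of finite subgroups starting with the one given by the lemma. For a finite subgroup $B\supset B_0$ the index $|B+B_n:B_n|=|B:B\cap B_n|$ is eventually constant. So the base of $X$ is balanced, with $E_n=B_n^f$. If the group is $2^{(\kappa)}$, these indices are powers of $2$ and the weight is $\kappa$. This proves both ``only if'' parts.

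Now let $\B$ be a balanced base of $X$. Replacing $X$ by $X/E_0$ and $\B$ by $\{DE_0:D\in\B\}$, we may assume that $E_0=\Delta$. Put $R=\bigcup_nE_n$. For $D\in\B$, condition (B2) and \eqref{e:index} give $n_0$ such that $[D:D\cap E_n]_x=m(D)$ for all $n\ge n_0$ and all $x$. So the increasing sequence $D\cap E_n$ stabilizes at $n_0$. It follows that
\begin{equation}\label{e:stab}
D\cap R\subset E_{n_0}\quad\mbox{and}\quad[DR:R]_x=m(D)\mbox{ for all }x.
\end{equation}

Put $D_n=E_n$ for $n<\w$, and enumerate $\B$ as $(D_i)_{\w\le i<\tau}$. Thus $R_\w=R$. We make this family regular. Let $s(0)=\emptyset$ and $s(n)=\{n-1\}$ for $0<n<\w$. For $i\ge\w$ and finite $S\subset[\w,i)$, the number
$$[D_i:D_i\cap D_SR]_x=[D_iD_SR:D_SR]_x=m(D_iD_S)/m(D_S)$$
does not depend on $x$. Choose $S$ for which it takes its least value $m_i$. Enlarging $S$ then does not change $D_i\cap D_SR$. Hence $D_i\cap R_i=D_i\cap D_SR$, and $[R_{i+1}:R_i]_x=m_i$ for all $x$.

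By \eqref{e:stab} and (B2) there is $n_i$ such that $D_iD_S\cap R\subset E_{n_i}$ and, for all $n\ge n_i$, the function $w_n(x)=|E_n(x)|$ is constant on $D_i$-classes. By \eqref{e:mod},
$$D_i\cap R_i\subset D_SR\cap D_iD_S=D_S(R\cap D_iD_S)\subset D_SE_{n_i}.$$
So we can put $s(i)=S\cup\{n_i\}$. Lemma~\ref{l:coord} with $\sigma=\w$ now gives a surjection
$$\varphi:X\to A=\bigoplus_{\w\le i<\tau}\IZ_{m_i}$$
whose fibers are the $R$-classes.

For $1\le n<\w$ put $Q_n=D_{U_{n+1}}$. A closed set meets $\w$ in an initial segment. Therefore $U_{n+1}\cap\w=[0,n]$, the sets $U_{n+1}$ increase, and each finite closed set lies in one of them. Lemma~\ref{l:closed} gives $Q_n\cap R=E_n$. If $\w\le i\in U_{n+1}$, then $n_i\le n$, so $w_n$ is constant on $Q_n$-classes. Together with (B1), this verifies the assumptions of Lemma~\ref{l:key}. Let $\pi$ be the map it provides.

We claim that $(\pi,\varphi):X\to2^{(\w)}\times A$ is a coarse equivalence. The relations $D_S$ with $S$ finite and closed form a base of $X$. Each lies in some $Q_n$, and $\varphi$ changes only in coordinates from $S$ on its classes. So the map is macro-uniform by (a). Its image is large by (c) and the surjectivity of $\varphi$.

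It remains to bound the preimages of entourages. Let $F$ be an entourage of $2^{(\w)}$ and $S$ a finite closed set. Suppose that $(\pi(x),\pi(y))\in F$ and $\supp(\varphi(x)-\varphi(y))\subset S$. Lemma~\ref{l:coord}, applied to $S\cup\w$, gives a point $z$ with $(x,z)\in D_S$ and $(z,y)\in R$. Then $(\pi(z),\pi(y))$ belongs to an entourage depending only on $F$ and $S$. By (b) we get $(x,y)\in D_SE_n$, where $n$ depends only on $F$ and $S$. This proves the claim and part (1).

If all $m(D)$ are powers of $2$, then so are all $m_i$. Replacing the finite summands of a direct sum by other groups of the same orders does not change it up to asymorphism. Hence $X$ is coarsely equivalent to $2^{(\lambda)}$ for an infinite cardinal $\lambda$, which must be the weight of $X$. This proves part (2).\qed

\section{Proof of Theorem~\ref{t:bi} (Bi-Uniform Characterization)}

The four conditions hold in $2^\w\times2^{(\kappa)}$ and are preserved by bi-uniform equivalences. Conversely, assume that they hold in $X$. By (2), some $C_{\delta_0}$ is an entourage. By Theorem~\ref{t:macro} there is a coarse equivalence $q:X\to2^{(\kappa)}$. Choosing a point in each $C_{\delta_0}$-class, we can make $q$ constant on these classes. Discarding finitely many coordinates, we can make it surjective.

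Let $K_0$ be the equivalence relation $q(x)=q(y)$, which is an entourage. Using (3) and (4), choose numbers $\delta_0>\delta_1>\cdots$ tending to $0$ such that the relations $K_n=C_{\delta_n}$, $n\ge1$, satisfy
$$2\le[K_n:K_{n+1}]_x\le M_n\qquad(n\ge0,\ x\in X)$$
for some integers $M_n$. By (2), they form a base of the uniformity of $X$.

If a $K_n$-class consists of $k$ classes of $K_{n+1}$, label them by the binary words $0,10,\dots,1^{k-2}0,1^{k-1}$. Each infinite binary sequence begins with exactly one of these words. Let $h(x)\in2^\w$ be the concatenation of the labels of $K_1(x),K_2(x),\dots$. The classes are closed, so by (2) each decreasing sequence of classes of $K_0,K_1,\dots$ has exactly one common point. Hence $h$ maps each $K_0$-class bijectively onto $2^\w$. It maps each $K_n$-class onto the cylinder determined by a word of length between $n$ and $M_0+\dots+M_{n-1}$. Therefore $(h,q):X\to2^\w\times2^{(\kappa)}$ is a uniform homeomorphism. It is an asymorphism because $q$ is a coarse equivalence and $2^\w$ is bounded.\qed

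\section{Proof of Theorem~\ref{t:hom} (Homogeneous Subspaces of Macro-Cubes)}\label{s:hom}

Each of the four conditions implies that $X$ is cellular and has bounded geometry. In a cellular space, the equivalence relation generated by an invariant entourage is an invariant entourage. So $X$ has a base of invariant equivalence relations. If $H$ belongs to this base, then $X/H$ is isometrically homogeneous under $\Gamma$, and the quotient map is a coarse equivalence. For large $H$ all balls in $X/H$ are finite.

An invariant relation $E$ is determined by $E(o)$, and the index $[F:E]$ of invariant equivalence relations does not depend on the point. We shall use the following consequence.
\begin{itemize}
\item[($*$)] If an invariant relation with finite balls lies in a directed union of invariant relations, then it lies in one of them.
\end{itemize}
We prove that $(3)\Ra(4)\Ra(2)\Ra(1)\Ra(3)$.
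\smallskip

$(3)\Ra(4)$. After dividing by a member of the given base, we may assume that all balls are finite. Enumerate the base as $(D_i)_{i<\tau}$. By $(*)$, applied to $D_i\cap R_i$, this family is regular. The indices $m_i=[R_{i+1}:R_i]$ are finite and independent of the point. Lemma~\ref{l:coord} with $\sigma=0$ gives an asymorphism onto $\bigoplus_{i<\tau}\IZ_{m_i}$.
\smallskip

$(4)\Ra(2)$ follows from Lemma~\ref{l:pull}.
\smallskip

$(2)\Ra(1)$. By Lemma~\ref{l:pull} we may replace $X$ by $X/H$. So assume that all balls are finite. By homogeneity, the balls of each entourage have bounded size. Enumerate a permutable base $\B$ as $(D_{\alpha,0})_\alpha$. For each $\alpha$ choose
$$D_{\alpha,0}\subset H_{\alpha,0}\subset D_{\alpha,1}\subset H_{\alpha,1}\subset\cdots,$$
where $D_{\alpha,n}\in\B$ and the entourages $H_{\alpha,n}$ are invariant equivalence relations. Order the pairs $(\alpha,n)$ lexicographically.

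The relation $R_{(\alpha,0)}$ is generated by the $H_{\beta,k}$ with $\beta<\alpha$, so it is invariant. By $(*)$, the relation $H_{\alpha,n}\cap R_{(\alpha,0)}$ lies in the equivalence relation generated by finitely many of them. Hence $D_{\alpha,n}\cap R_{(\alpha,0)}$ lies in a finite product of relations $D_{\beta,k}$ with $\beta<\alpha$. For $n\ge1$, formula \eqref{e:mod} gives
$$D_{\alpha,n}\cap R_{(\alpha,n)}=D_{\alpha,n-1}\big(D_{\alpha,n}\cap R_{(\alpha,0)}\big).$$
Thus the family $(D_{\alpha,n})$ is regular. By \eqref{e:index}, Lemma~\ref{l:coord} applies with $\sigma=0$ and gives a coarse embedding of $X$ into a direct sum of groups $\IZ_m$. Injections $\IZ_m\to\IZ_2^m$ that preserve zero embed this sum coarsely into a Cantor macro-cube.
\smallskip

$(1)\Ra(3)$. Let $f:X\to2^{(I)}$ be a coarse embedding. Choose $H$ so that each fiber of $f$ lies in an $H$-class. Restricting $f$ to representatives of the $H$-classes gives an injective coarse embedding of $X/H$. An invariant permutable base of $X/H$ pulls back to one of $X$. So we may assume that $f$ is injective. For $S\subset I$ consider the invariant equivalence relation
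$$V_S=\big\{(x,y):\supp\big(f(\gamma x)-f(\gamma y)\big)\subset S\mbox{ for all }\gamma\in\Gamma\big\}.$$
Clearly $V_\emptyset=\Delta$ and $V_S\cap V_T=V_{S\cap T}$. For finite $S$ the relation $V_S$ is an entourage with $|V_S(o)|\le2^{|S|}$. Every invariant entourage lies in such a $V_S$, so these relations form a base. It follows that each $V_T$ is the union of the $V_S$ over finite $S\subset T$.

Call a set $T\subset I$ {\em strong} if $[V_{T\cup S}:V_T]\le2^{|S|}$ for every finite $S\subset I$. The empty set is strong. This notion imitates Hrushovski's self-sufficient sets \cite{Hr}.

\begin{claim}\label{cl:strong}
The union of a chain of strong sets is strong. If $T$ is strong and $i\in I\setminus T$, there is a strong set $T'\supset T\cup\{i\}$ with $T'\setminus T$ countable.
\end{claim}

\begin{proof}
Let $T'$ be the union of an arbitrary increasing chain $(T_\beta)$, and let $N\in\IN$. If $[V_{T'\cup S}:V_{T'}]\ge N$, then $[V_{T_\beta\cup S}:V_{T_\beta}]\ge N$ for all large $\beta$. Indeed, $N$ points of $V_{T'\cup S}(o)$ from distinct $V_{T'}$-classes lie in $V_{T_\beta\cup S}(o)$ for all large $\beta$. This proves the first assertion.

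For the second, consider the function
$$\psi(S)=\frac{2^{|S|}}{[V_{T\cup S}:V_T]}\ge1$$
on the finite subsets of $I\setminus T$. Put $S_0=\{i\}$, and for $k\ge1$ choose a finite set $S_k\supset S_{k-1}$ with
$$\psi(S_k)\le(1+\tfrac1k)\inf\{\psi(S):S\supset S_{k-1}\}.$$
Let $T'=T\cup\bigcup_kS_k$. Indices are multiplicative, so for finite $S\subset I\setminus T'$ we have
$$[V_{T\cup S_k\cup S}:V_{T\cup S_k}]=2^{|S|}\frac{\psi(S_k)}{\psi(S_k\cup S)}\le(1+\tfrac1k)2^{|S|}.$$
By the first paragraph, $[V_{T'\cup S}:V_{T'}]\le2^{|S|}$.
\end{proof}

By Claim~\ref{cl:strong}, $I$ is the union of a continuous increasing chain of strong sets $T_\alpha$, with $T_0=\emptyset$ and all differences $T_{\alpha+1}\setminus T_\alpha$ countable. Order each difference in type at most $\w$ and concatenate these orders. This identifies $I$ with an ordinal. Each segment $[0,i)$ is the union of a strong set and a finite set, so the index
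$$m_i=[V_{[0,i]}:V_{[0,i)}]$$
is finite. Choose a finite set $s(i)\subset[0,i)$ such that $V_{s(i)\cup\{i\}}(o)$ meets all the $m_i$ classes of $V_{[0,i)}$ in $V_{[0,i]}(o)$. Define closed sets by means of $s$, as in Section~\ref{s:comm}.

Let $S$ be finite and closed, and let $i\in S$. Since $V_{S\cap[0,i]}\cap V_{[0,i)}=V_{S\cap[0,i)}$, the choice of $s(i)$ gives $[V_{S\cap[0,i]}:V_{S\cap[0,i)}]=m_i$. Hence $|V_S(o)|=\prod_{i\in S}m_i$. For finite closed sets $S,T$ we obtain
$$|(V_SV_T)(o)|=[V_S:V_{S\cap T}]\cdot|V_T(o)|=\prod_{i\in S\cup T}m_i=|V_{S\cup T}(o)|.$$
As $V_SV_T\subset V_{S\cup T}$ and both relations are invariant, they are equal. So the relations $V_S$, with $S$ finite and closed, form an invariant permutable base.\qed

\section{Coarse equivalences and small subgroups}

The new invariants in the uncountable case arise because a coarse equivalence becomes a bijection modulo suitable small subgroups. This is an asymptotic analogue of Shchepin's spectral theorem \cite{Sh}. By a {\em model} we mean an elementary submodel of $(H(\chi),\in)$, where $\chi$ is a sufficiently large regular cardinal. For a subgroup $K$ of $G$, let $\Spec(G,K)$ be the set of infinite cardinals of the form $|K:K\cap g^{-1}Kg|$ with $g\in G$.

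\begin{lemma}\label{l:model}
Let $f:G\to H$ be a coarse equivalence of groups with a coarse inverse $f'$. Let $M$ be a model with $G,H,f,f'\in M$, and put $K=G\cap M$ and $L=H\cap M$. Then
\begin{enumerate}
\item $f$ restricts to a coarse equivalence $K\to L$;
\item $f$ and $f'$ induce mutually inverse bijections between $G/K$ and $H/L$, which are asymorphisms of the quotient groups if $G$ and $H$ are abelian;
\item $\Spec(G,K)=\Spec(H,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By elementarity, $K$ and $L$ are subgroups, $f(K)\subset L$ and $f'(L)\subset K$. The sets
$$F_a=\{f(x)^{-1}f(xa):x\in G\}\quad(a\in G),\qquad F=\{f(f'(y))^{-1}y:y\in H\}$$
are finite. The set $F$ and the sets $F_a$ with $a\in K$ belong to $M$, so they are contained in $L$. The same holds with the roles of $f$ and $f'$ exchanged. This gives (1) and the bijections in (2). In the abelian case the images of the sets $F_a$ in $H/L$ show that the induced map is macro-uniform, and likewise for its inverse.

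The index $|K:K\cap g^{-1}Kg|$ is the least cardinality of a set $Z$ with $gK\subset KZ$. For such a set $Z$, assertion (2) gives
$$f(g)L\subset f(gK)F\subset L\cdot\bigcup_{z\in Z}F_zF.$$
So the index attached to the coset $f(g)L$ is finite if $Z$ is finite, and is at most $|Z|$ otherwise. By symmetry, the indices attached to $gK$ and $f(g)L$ are equal unless both are finite. This proves (3).
\end{proof}

\section{Proof of Theorem~\ref{t:ab} (Coarse Classification of Abelian Groups)}

We write $C^{(\lambda)}$ for the direct sum of $\lambda$ copies of $C$. Let $r=r(A)$, and choose a subgroup $F\cong\IZ^{(r)}$ of $A$ such that $A/F$ is a torsion group. The group $T_p(A)$ embeds into $A/F$, and an equation $p^kx=u$ has at most $|T_p(A)|$ solutions in $A$. Hence
\begin{equation}\label{e:tp}
t_p(A)=\max\{\w,\ r,\ |T_p(A/F)|\}.
\end{equation}

{\em The ``if'' part.} A finitely generated group $A$ is coarsely equivalent to $\IZ^r$. We show that otherwise $A$ is coarsely equivalent to
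\begin{equation}\label{e:modelgroup}
\IZ^{(r)}\times\bigoplus_p\IZ_p^{(t_p(A))}.
\end{equation}
We use a transfinite normal form, as in \cite{PS}. Enumerate $A$ as $(a_i)_{i<\tau}$, and let $m_i$ be the order of $a_i$ modulo $F+\langle a_j:j<i\rangle$. Each element of $A$ has a unique expression $u+\sum_ic_ia_i$, where $u\in F$, $0\le c_i<m_i$, and almost all $c_i$ vanish. This defines a bijection $A\to F\times\bigoplus_i\IZ_{m_i}$, whose inverse is clearly macro-uniform.

Choose finite sets $s(i)\subset[0,i)$ with $m_ia_i\in F+\langle a_j:j\in s(i)\rangle$, and let $S$ be a finite set closed under $s$. Reducing coefficients from the largest index downwards, we see that every element of $F+\langle a_j:j\in S\rangle$ has $c_i=0$ for $i\notin S$. So adding a fixed element of this subgroup to $x\in A$ changes only $u$ and the digits $c_i$ with $i\in S$. The change in $u$ depends only on these digits of $x$, and thus takes finitely many values. Every element of $A$ lies in such a subgroup, so the bijection is an asymorphism.

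Factoring the $m_i$ into primes, we find that $A$ is asymorphic to $\IZ^{(r)}\times\bigoplus_p\IZ_p^{(\kappa_p)}$, where $\w+\kappa_p=\w+|T_p(A/F)|$. In view of \eqref{e:tp}, it remains to absorb a factor $\bigoplus_p\IZ_p^{(\w+r)}$.

Division with remainder is an asymorphism $\IZ\to\IZ\times\IZ_p$ preserving zero. So for infinite $r$ the group $\IZ^{(r)}$ is asymorphic to $\IZ^{(r)}\times\bigoplus_p\IZ_p^{(r)}$. For finite $r$ the group $A/F$ is infinite, and hence $\bigoplus_p\IZ_p^{(\kappa_p)}$ has a countably infinite direct summand $C$. By Theorem~\ref{t:macro} with $\kappa=\w$, the groups $C$ and $C\times\bigoplus_p\IZ_p^{(\w)}$ are coarsely equivalent. In both cases we arrive at \eqref{e:modelgroup}.
\smallskip

{\em The ``only if'' part.} Let $f:A\to B$ be a coarse equivalence. A group is finitely generated exactly when, for some entourage $E$, any two points are joined by an $E$-chain. This property is a coarse invariant.

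For an infinite cardinal $\lambda$, take a model $M$ as in Lemma~\ref{l:model} with $|M|=\lambda$ and $\lambda\cup\{\lambda\}\subset M$. Each member of $M$ of cardinality at most $\lambda$ is a subset of $M$. Put $K=A\cap M$ and $L=B\cap M$.

If $\lambda\ge r(B)$, then $B/L$ is a torsion group. An abelian group is torsion if and only if it is cellular, so $A/K$ is torsion by Lemma~\ref{l:model}(2). Thus $r(A)=r(K)\le\lambda$. By symmetry, $r(A)=r(B)$ unless both ranks are countable. In that case take $\lambda=\w$. Lemma~\ref{l:model}(1) and the theorem of \cite{BHZ} quoted in the introduction give $r(A)=r(K)=r(L)=r(B)$.

Now take $\lambda=t_p(B)$. By \eqref{e:tp}, $B$ has a subgroup of cardinality at most $\lambda$ whose quotient is a torsion group without elements of order $p$. Some such subgroup belongs to $M$ and so lies in $L$. Hence all finite subgroups of the torsion group $B/L$ have order prime to $p$. Suppose that $A/K$ has a subgroup of order $p$. The asymorphism $A/K\to B/L$ takes its cosets to a partition of $B/L$ into $p$-element sets, which refines the partition into cosets of some finite subgroup. The order of that subgroup is then divisible by $p$, a contradiction. So $T_p(A)\subset K$, and $t_p(A)\le t_p(B)$. The reverse inequality follows by symmetry.\qed

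\section{Proof of Theorem~\ref{t:groups} and Corollary~\ref{c:cube}}

A group $G$ is isometrically homogeneous under left translations. Its entourages that are invariant equivalence relations are the partitions into left cosets of finite subgroups. Two of them commute exactly when the subgroups are permutable. So Theorem~\ref{t:hom} gives the equivalence of (1), (2) and (4). Balls in $G$ are finite, so under (4) the proof of $(3)\Ra(4)$ in Section~\ref{s:hom} applies to $G$ itself and gives an asymorphism
$$G\to A=\bigoplus_{i<\tau}\IZ_{m_i}.$$
Thus all four conditions are equivalent.

We keep the regular family from that proof and regard $D_i$, $D_S$ and $R_i$ as subgroups of $G$. By Lemma~\ref{l:coord}, $|D_S|=\prod_{i\in S}m_i$ for finite closed $S$. Let $I_p$ be the set of those $i$ for which $p$ divides $m_i$. We write $(m)_p$ for the largest power of $p$ dividing $m$.

\begin{lemma}\label{l:sylow}
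$s_p(G)=\w+|I_p|$ for every prime $p$.
\end{lemma}

\begin{proof}
Suppose that a $p$-subgroup $P$ has cardinality greater than $\w+|I_p|$. For each $g\in P$ choose a finite closed set $S_g$ with $g\in D_{S_g}$. Infinitely many $g\in P$ have the same set $S_g\cap I_p$, say $T$. Any finitely many of them generate a $p$-group of order at most $\prod_{i\in T}(m_i)_p$, which is absurd. Hence $s_p(G)\le\w+|I_p|$.

For a finite closed set $S$, let $\mathcal P_S$ consist of the subgroups $P\subset D_S$ such that $P\cap D_T$ is a Sylow $p$-subgroup of $D_T$ for every closed $T\subset S$. We show that $\mathcal P_S\ne\emptyset$.

For $i\in S$ put $W_i=D_{S\cap U_i}$ and $W_i'=D_iW_i$. The set $(S\cap U_i)\cup\{i\}$ is closed, so $|W_i':W_i|=m_i$. Fix a Sylow $p$-subgroup $P_0$ of $D_S$. For $x\in D_S$, the $p$-group $P_0\cap xW_i'x^{-1}$ acts on the $m_i$ left cosets of $W_i$ in $xW_i'$, and so has an orbit of size at most $(m_i)_p$. Multiplying $x$ on the right by an element of $D_i$, we can put $xW_i$ in this orbit without changing $xW'_i$. Do this for the elements $i\in S$ in decreasing order. Later steps do not change $xW_i$, because $D_j\subset W_i$ for $j\in S\cap[0,i)$. For the final $x$, the subgroup $P=x^{-1}P_0x$ satisfies
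$$|P\cap W_i':P\cap W_i|\le(m_i)_p\qquad(i\in S).$$

Let $T\subsetneq S$ be closed, and let $i=\min(S\setminus T)$. The set $T'=T\cup\{i\}$ is closed, $D_{T'}\subset W_i'$, and $D_{T'}\cap W_i=D_T$ by Lemma~\ref{l:closed}. Therefore $|P\cap D_{T'}:P\cap D_T|\le(m_i)_p$. Repeating this until we reach $S$, we get
$$|P\cap D_T|\ge|P|\Big/\prod_{i\in S\setminus T}(m_i)_p=\prod_{i\in T}(m_i)_p .$$
So $P\in\mathcal P_S$.

The non-empty finite sets $\mathcal P_S$ form an inverse system under the maps $P\mapsto P\cap D_T$. Take a point $(P_S)$ of its limit, and let $P$ be the $p$-subgroup $\bigcup_SP_S$. For $i\in I_p$ and $S=\cl(i)$, the subgroup $P_S$ is too large to lie in $D_{S\setminus\{i\}}=D_S\cap R_i$. So $P$ meets $R_{i+1}\setminus R_i$ for every $i\in I_p$, and $|P|\ge|I_p|$.
\end{proof}

Lemma~\ref{l:sylow} says that $s_p(G)=t_p(A)$. An infinite torsion abelian group has rank $0$ and is not finitely generated. So the last assertion of Theorem~\ref{t:groups} follows from Theorem~\ref{t:ab}. For infinite $G$ the lemma also gives $|G|=\sup_ps_p(G)$. Since $s_2(2^{(\kappa)})=\kappa$ and $s_p(2^{(\kappa)})=\w$ for odd $p$, Corollary~\ref{c:cube} follows.\qed

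\section{Proof of Theorem~\ref{t:many} (The Number of Coarse Types)}

We encode stationary sets by ladder systems, as is customary in the theory of almost free abelian groups \cite{EM}. A similar multiplicity of types occurs for non-separable AF algebras \cite{FK}.

\subsection{Groups assigned to graphs}
Let $\Lambda$ be a graph with a linearly ordered vertex set. Let $V$ and $Z$ be the vector spaces over $\IZ_2$ whose bases are the vertices and the edges of $\Lambda$, respectively. Define a bilinear map $\beta:V\times V\to Z$ on pairs of vertices by $\beta(u,v)=\{u,v\}$ if $u<v$ are adjacent, and $\beta(u,v)=0$ otherwise. Let $G(\Lambda)$ be the set $V\times Z$ with the multiplication
$$(v,z)(v',z')=(v+v',\,z+z'+\beta(v,v')).$$
If $\Lambda$ has an edge, this group is nilpotent of class $2$ and exponent $4$, and hence locally finite. If $\Lambda$ has $\kappa$ vertices, then $|G(\Lambda)|=\kappa$. Let $N(u)$ be the set of neighbors of a vertex $u$.

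\begin{lemma}\label{l:spec}
Let $M$ be a model containing the ordered graph $\Lambda$ as an element, and let $K=G(\Lambda)\cap M$. Then $\Spec(G(\Lambda),K)$ is the set of infinite cardinals $|N(u)\cap M|$, where $u$ runs over the vertices outside $M$.
\end{lemma}

\begin{proof}
The group $K$ consists of the pairs supported by the vertices in $M$ and the edges between them. For $g=(v,z)$, the subgroup $K\cap g^{-1}Kg$ is the kernel of the homomorphism $K\to Z/(Z\cap M)$ induced by $k\mapsto[g,k]$. This homomorphism kills $Z\cap M$. It sends a vertex $w\in M$ to the sum of the edges joining $w$ to $\supp(v)\setminus M$. The non-zero sums are linearly independent modulo $Z\cap M$. So the dimension of the image is the cardinality of the finite union $\bigcup_{u\in\supp(v)\setminus M}(N(u)\cap M)$, and the lemma follows.
\end{proof}

\subsection{Ladder graphs}
Let $0<\nu<\mu<\lambda$ be cardinals, with $\mu$ and $\lambda$ infinite and regular. Let $S\subset\{\delta<\lambda:\cf(\delta)=\mu\}$, and for each $\delta\in S$ choose a cofinal set $\eta_\delta\subset\delta$ of order type $\mu$. The graph $\Lambda(\lambda,\mu,\nu,S)$ has the vertices $x_{\alpha,\xi}$ and $y_{\delta,\xi}$, where $\alpha<\lambda$, $\delta\in S$ and $\xi<\nu$. Its edges join $x_{\alpha,\xi}$ to $y_{\delta,\xi'}$ whenever $\alpha\in\eta_\delta$.

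Suppose that a model $M$ contains these data and that $M\cap\lambda$ is an ordinal $\gamma$ with $\mu<\gamma<\lambda$. A vertex belongs to $M$ exactly when its first index is less than $\gamma$. A vertex $x_{\alpha,\xi}\notin M$ has no neighbors in $M$. A vertex $y_{\delta,\xi}\notin M$ has $|\eta_\delta\cap\gamma|\cdot\nu$ neighbors in $M$. This number is less than $\mu$ if $\delta>\gamma$, and equals $\mu$ if $\delta=\gamma$. Thus
\begin{equation}\label{e:ladder}
\mbox{some vertex outside $M$ has exactly $\mu$ neighbors in $M$}\iff\gamma\in S.
\end{equation}

We use two standard facts \cite{Jech}. First, the ordinals $M\cap\lambda$, for models $M$ of cardinality less than $\lambda$ containing given parameters, include a closed unbounded subset of $\lambda$. Second, the set $\{\delta<\lambda:\cf(\delta)=\mu\}$ splits into $\lambda$ stationary sets. The non-empty unions of these pieces form a family $\mathcal S(\lambda,\mu)$ of $2^\lambda$ stationary sets with pairwise stationary symmetric differences.

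\subsection{Regular cardinals}
For regular $\kappa>\w$ consider the groups $G_S=G(\Lambda(\kappa,\w,1,S))$, where $S\in\mathcal S(\kappa,\w)$. Suppose that $S\ne S'$ and that $G_S$ and $G_{S'}$ are coarsely equivalent. Choose a model $M$ containing all the data, including the equivalence and a coarse inverse, with $\w<M\cap\kappa\in S\triangle S'$. By Lemma~\ref{l:spec} and \eqref{e:ladder}, the cardinal $\w$ belongs to exactly one of the two spectra. This contradicts Lemma~\ref{l:model}(3). In the same way, a model with $M\cap\kappa\in S$ shows that $G_S$ is not coarsely equivalent to an abelian group, all of whose spectra are empty.

\subsection{Singular cardinals}
For singular $\kappa$ choose cardinals $\nu_i$, $i<\cf(\kappa)$, with supremum $\kappa$, such that $\nu_0\ge\cf(\kappa)$ and $\nu_i^{+++}\le\nu_j$ for $i<j$. Put $\mu_i=\nu_i^+$ and $\lambda_i=\nu_i^{+++}$. Given a sequence of sets $S_i\in\mathcal S(\lambda_i,\mu_i)$, let $\Lambda$ be the disjoint union of the graphs $\Lambda_i=\Lambda(\lambda_i,\mu_i,\nu_i,S_i)$. There are $\prod_i2^{\lambda_i}=2^\kappa$ such sequences.

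Fix $i$. Let $M$ be a model of cardinality $\nu_i^{++}$ containing the data, such that $M\cap\lambda_i$ is an ordinal $\gamma\ge\nu_i^{++}$. For $j<i$ all vertices of $\Lambda_j$ belong to $M$. For $j>i$, suppose that a vertex of $\Lambda_j$ has a neighbor in $M$. Varying the index $\xi$ of this neighbor over $\nu_i^{++}\subset M$, we see that the vertex has exactly $\nu_i^{++}\ne\mu_i$ neighbors in $M$. So Lemma~\ref{l:spec} and \eqref{e:ladder} give
$$\mu_i\in\Spec\big(G(\Lambda),G(\Lambda)\cap M\big)\iff\gamma\in S_i.$$
As in the regular case, Lemma~\ref{l:model}(3) now shows that sequences differing at $i$ give groups that are not coarsely equivalent, and that none of these groups is coarsely equivalent to an abelian group.\qed

\end{document}
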